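# Absolute Direction of Interface Magnetization from Nonlinear Magneto-Optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnetic second-harmonic generation distinguishes in-plane from perpendicular magnetization at surfaces and buried interfaces. A canting angle requires calibration, because symmetry leaves the longitudinal and polar tensor elements unrelated. We derive two relations between these elements that contain no material parameter. The first follows from a sum rule for the fourth frequency moment of $\chi^{(2)}$, which is exact for interacting electrons at any temperature and spin-orbit strength. For a collinear magnet, to leading order in spin-orbit coupling, this moment generically fixes the magnetization axis if and only if the interface has a nontrivial point group. The second relation holds at a single photon energy, in a band model of the two-photon resonance of a $p$ core level. There a fixed combination of three nonlinear Kerr amplitudes is proportional to the projection of the magnetization on the incident beam. This remains true in the presence of an isotropic bulk multipole background of any strength.

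PACS: 75.30.Pd, 78.20.Ls, 42.65.Ky, 73.20.At

## I. INTRODUCTION

Second-harmonic generation (SHG) probes magnetism where inversion symmetry is broken, and so gives access to surfaces and buried interfaces [1,2]. Pustogowa, Luce, Hübner, and Bennemann [3], building on Ref. [4], calculated nonlinear Kerr spectra from a band structure to first order in spin-orbit coupling. They showed that the large nonlinear Kerr rotation [5] separates the longitudinal from the polar configuration, and proposed it as a probe of canted spins. Later vector methods resolve the two in-plane components after calibration [6,7], and first-principles methods supply the tensor for a given material [8]. Linear x-ray dichroism faces a similar calibration problem, since its spin signal at an interface contains an unknown anisotropy [9,10]. To our knowledge, no material-independent relation is known that gives the canting angle from SHG.

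Two other developments bear on this problem. Scandolo and Bassani [11] found that without spin-orbit coupling $\chi^{(2)}$ decays as $\omega^{-6}$ and the fourth moment of its real part vanishes. Bradlyn and Abbamonte [12] expressed general second-order moments through equal-time commutators. In addition, SHG has been extended to core levels [13], including those of magnetic interfaces [14].

Here we derive (i) the exact fourth moment for a magnet, Eqs. (6) and (7), (ii) the form of the magnetic tensor at a core resonance, Eq. (11), and from these (iii) explicit formulas for the magnetization axis in three dimensions, Eqs. (14)–(16) and (21). We also show that symmetry alone cannot produce such formulas.

## II. THEORY

### A. Nonlinear susceptibility

We use atomic units and sum over repeated indices. The film has area $\mathcal A$ and normal $z$, and the unit vector $\mathbf m$ points along its magnetization. In the dipole approximation the second-harmonic dipole moment per area is $P_i=\chi_{ijk}E_jE_k$. We write $\chi^\pm=[\chi(\mathbf m)\pm\chi(-\mathbf m)]/2$.

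#### 1. Exact sum rule

Consider $N$ electrons in a periodic supercell containing the film, with

$$
H=\sum_n\Big[\tfrac12p_n^2+V(\mathbf r_n)+\mathbf h(\mathbf r_n)\cdot\boldsymbol\sigma_n+\mathbf a_n\cdot\mathbf p_n\Big]+H_{ee},
\qquad \mathbf a=\lambda\,\boldsymbol\sigma\times\nabla\Phi . \tag{1}
$$

Here $H_{ee}$ is the Coulomb repulsion, $\mathbf h$ is an exchange or Zeeman field, and $V,\mathbf h,\Phi$ are arbitrary smooth periodic functions. Pauli spin-orbit coupling with finite nuclei corresponds to $\Phi=V$ and $\lambda=1/4c^2$. Smooth atomic terms $\xi(r)\,\mathbf l\cdot\boldsymbol\sigma$ are also of this form. Averages refer to a Gibbs state or an eigenstate.

A uniform field enters through $\mathbf p\to\mathbf p+\mathbf A$ with $\dot{\mathbf A}=-\mathbf E$. This adds $\mathbf A\cdot\mathbf v+NA^2/2$ to $H$, where $\mathbf v=\sum_n(\mathbf p_n+\mathbf a_n)$. The current is $-(\mathbf v+N\mathbf A)$. Both diamagnetic terms are numbers and do not contribute at second order. For fields proportional to $e^{-i\omega t}$ with $\mathrm{Im}\,\omega>0$, the Kubo formula therefore gives

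$$
\chi_{ijk}(\omega)=-\frac{i}{2\mathcal A\omega^3}\int_0^\infty\!\!\int_0^\infty C_{ijk}(t_1,t_2)\,e^{i\omega(2t_1+t_2)}\,dt_1dt_2 , \tag{2}
$$

with the real function

$$
C_{ijk}(t_1,t_2)=\tfrac12\big\langle[[v_i(t_1+t_2),v_j(t_2)],v_k]\big\rangle+(j\leftrightarrow k).
$$

We first check that the Coulomb singularity does not spoil the short-time behavior of $C$. The domain of $H$ is the Sobolev space $\mathsf H^2$. Let $H\psi=\mathcal E\psi$, and let $\boldsymbol\Pi$ be the total momentum. Since $H_{ee}$ is translation invariant, difference quotients under rigid translations give

$$
(H-\mathcal E)\boldsymbol\Pi\psi=-[\boldsymbol\Pi,H]\psi .
$$

The commutator is a first-order operator with smooth coefficients. Hence $v_i\psi\in\mathsf H^2$, with a norm that grows at most polynomially in $\mathcal E$.

Up to a phase, each term of $C$ has the form $\langle e^{iHt}v\psi|v|e^{iHt'}v\psi\rangle$. A time derivative puts $H$ on one of the two vectors, and the middle $v$ can then be applied to the other. These terms thus have bounded first derivatives, and the bounds are summable with Boltzmann weights. For some constant $L$, which may depend on the system,

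$$
|C(t_1,t_2)-C(0,0)|\le L(t_1+t_2). \tag{3}
$$

Inserting Eq. (3) into Eq. (2) yields

$$
\chi_{ijk}(\omega)=\frac{i\,C_{ijk}(0,0)}{4\mathcal A\,\omega^5}+O\big(|\omega|^{-3}(\mathrm{Im}\,\omega)^{-3}\big). \tag{4}
$$

On the real axis the spectrum is a distribution, with $\chi(-\omega)=\chi(\omega)^*$. We define its fourth moment using a smooth, even, compactly supported real cutoff $\zeta$ with $\zeta(0)=1$:

$$
S_{ijk}=\int_0^\infty\omega^4\,\mathrm{Re}\,\chi_{ijk}\,d\omega
\equiv\lim_{\Lambda\to\infty}\frac12\int_{-\infty}^\infty\zeta(\omega/\Lambda)\,\omega^4\chi_{ijk}\,d\omega . \tag{5}
$$

Put $\hat\zeta(t)=\int\zeta(x)e^{ixt}dx$ and

$$
Y(t)=\int_0^{t/2}C(t_1,t-2t_1)\,dt_1=\tfrac12C(0,0)\,t+O(Lt^2).
$$

By Eq. (2), the expression under the limit in Eq. (5) equals

$$
-\frac1{4\mathcal A}\int_0^\infty Y(t)\,\Lambda^2\hat\zeta'(\Lambda t)\,dt
=\frac{\pi C(0,0)}{8\mathcal A}+O\Big(\frac{L}{\mathcal A\Lambda}\Big),
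$$

where we used $\int_0^\infty x\hat\zeta'(x)\,dx=-\pi$.

It remains to evaluate $C(0,0)$, which contains only one-body operators. We treat $\mathbf a$ as a spin-dependent gauge field [15] and denote derivatives of $\Phi$ by subscripts. For one electron, $[v_i,v_j]=-i\epsilon_{ijl}b_l$ with $\mathbf b=\nabla\times\mathbf a+i\,\mathbf a\times\mathbf a$. Since $\mathbf a\times\mathbf a=2i\lambda^2(\boldsymbol\sigma\cdot\nabla\Phi)\nabla\Phi$,

$$
b_l=\sigma_pD_{pl},\qquad D_{pl}=\lambda(\delta_{pl}\nabla^2\Phi-\Phi_{pl})-2\lambda^2\Phi_p\Phi_l .
$$

The second commutator is $[[v_i,v_j],v_k]=\epsilon_{ijl}(\partial_kb_l-i[b_l,a_k])$. The Pauli algebra gives

$$
-i[b_l,a_k]=2\lambda(D_{kl}\Phi_p\sigma_p-\sigma_k\Phi_qD_{ql}).
$$

In terms of the spin density $\mathbf s(\mathbf r)=\langle\sum_n\boldsymbol\sigma_n\delta(\mathbf r-\mathbf r_n)\rangle$, we obtain the **sum rule**

$$
S_{ijk}=\frac{\pi}{16}\big(\epsilon_{ijl}B_{lk}+\epsilon_{ikl}B_{lj}\big), \tag{6}
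$$

$$
B_{lk}=\frac1{\mathcal A}\int s_p\Big[\partial_kD_{pl}+2\lambda\big(\Phi_pD_{kl}-\delta_{pk}\Phi_qD_{ql}\big)\Big]d^3r . \tag{7}
$$

The Jacobi identity requires $B_{ll}=0$, and direct contraction of Eq. (7) confirms this. Equation (6) can then be inverted as $B_{lk}=(16/3\pi)\,\epsilon_{lij}S_{ijk}$. As a check on the coefficient, one may iterate the classical equation $\ddot{\mathbf r}=-\mathbf E-\dot{\mathbf r}\times\mathbf b(\mathbf r)$ at fixed spin. The resulting dipole is $i\epsilon_{ijl}(\partial_kb_l)E_jE_k/4\omega^5$, in agreement with Eq. (4).

No expansion in $\lambda$ or in the interaction has been made. The moment is a linear functional of the spin density alone, an exact counterpart of the scaling with the magnetic moment found numerically in Ref. [3]. The vanishing moment of Ref. [11] is recovered for $\lambda=0$ or $\mathbf s=0$.

Since $\mathbf s$ is odd under time reversal, only $\chi^-$ has an $\omega^{-5}$ tail. When $S\neq0$, the ratio $\|\chi^-\|/\|\chi^+\|$ therefore grows at least as fast as $|\omega|$ along rays in the upper half plane. The same ratio in linear optics falls at least as fast as $1/|\omega|$, because there the nonmagnetic term $-N/\mathcal A\omega^2$ dominates.

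#### 2. Two-photon resonance of a $p$ core level

To obtain a relation at one frequency we return to the band expression, Eq. (2) of Ref. [3]. For three states with energies $\mathcal E_{0,1,2}$ and occupations $f_{0,1,2}$, put $\Delta_1=\mathcal E_1-\mathcal E_0-\omega$ and $\Delta_2=\mathcal E_2-\mathcal E_1-\omega$. The three dipole matrix elements are multiplied by

$$
\frac{1}{\Delta_1+\Delta_2}\Big[\frac{f_2-f_1}{\Delta_2}-\frac{f_1-f_0}{\Delta_1}\Big]
=\frac{f_0-f_2}{\Delta_1(\Delta_1+\Delta_2)}+\frac{f_2-f_1}{\Delta_1\Delta_2}.
$$

Only the first term on the right has a two-photon pole, and it does not contain $f_1$. When $2\omega$ is near a core edge, the resonant polarization is thus, up to a constant,

$$
P_i=\sum_c\langle c|\,r_i\,\mathcal G_c\,(\mathbf E\cdot\mathbf r)\,G_c\,(\mathbf E\cdot\mathbf r)\,|c\rangle,
\qquad
\mathcal G_c=\sum_n\frac{(1-f_n)|n\rangle\langle n|}{\mathcal E_n-\mathcal E_c-2\omega-i\Gamma}. \tag{8}
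$$

Here $G_c$ is the one-electron resolvent at $\mathcal E_c+\omega$ and $\Gamma$ is the lifetime width. The sum runs over the core states of all absorbing atoms. Each atom may carry a depth-dependent propagation factor.

We define the model by three assumptions.

(a) The core shell has $l=1$. It feels a spherical potential, a spherical exchange field along $\mathbf m$, and spin-orbit coupling, all of arbitrary strength.

(b) $G_c$ is spherical and diagonal in the spin along $\mathbf m$. The motivation is that $\mathcal E_c+\omega$ lies far below the valence bands, about 350 eV for the Fe $L$ edge, so propagation at this energy is confined to the atom.

(c) The empty band states are collinear along $\mathbf m$, have no spin-orbit coupling, and have no $f$ component near the absorbing nucleus, as in an $s,p,d$ basis. Otherwise the band structure is arbitrary.

By (a), the core states can be chosen as eigenstates of $\mathbf J\cdot\mathbf m$. Each spin component is then $R(r)\,\mathbf e\cdot\hat{\mathbf r}$, where $\mathbf e$ is a spherical unit vector about $\mathbf m$ with angular momentum $\nu=0,\pm1$. As in resonant magnetic scattering [16], we use

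$$
e_a^*e_b=
\begin{cases}m_am_b, & \nu=0,\\[2pt]
\tfrac12(\delta_{ab}-m_am_b)+\tfrac{i\nu}{2}\epsilon_{abl}m_l, & \nu=\pm1 .
\end{cases} \tag{9}
$$

All energies, radial functions, and band orbitals are independent of $\mathbf m$. The odd part of Eq. (8) therefore comes from the last term of Eq. (9) and is exactly linear in $\mathbf m$.

By (b), there are radial functions $g_0$ and $g_2$ such that

$$
G_c\,r_kR\,\hat r_b=g_2\big(\hat r_k\hat r_b-\tfrac13\delta_{kb}\big)+\tfrac13g_0\,\delta_{kb}.
$$

Write $\hat r_j\hat r_k\hat r_b=F_{jkb}+(\delta_{jk}\hat r_b+\delta_{jb}\hat r_k+\delta_{kb}\hat r_j)/5$, where $F$ is a pure $f$ wave. Then

$$
(\mathbf E\cdot\mathbf r)G_c(\mathbf E\cdot\mathbf r)R\,\hat r_b
=\frac{rg_2}{5}(\mathbf E\cdot\mathbf E)\,\hat r_b
+r\Big(\frac{g_0}3+\frac{g_2}{15}\Big)E_b\,(\mathbf E\cdot\hat{\mathbf r})
+rg_2F_{jkb}E_jE_k . \tag{10}
$$

By (c), $\mathcal G_c$ annihilates the last term. The bra in Eq. (8) is $\langle rR\,\hat r_i\hat r_a|$, which is symmetric in $i$ and $a$. Contracting with $\epsilon_{abl}m_l$ gives the **resonant magnetic polarization**

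$$
P_i^-=(\mathbf E\cdot\mathbf E)\,u_i+W_{ia,k}\,(\mathbf E\times\mathbf m)_aE_k,
\qquad W_{ia,k}=W_{ai,k}. \tag{11}
$$

Explicitly, with the sum running over core states and spin components,

$$
W_{ia,k}=\sum\frac{i\nu}{2}\Big\langle rR\,\hat r_i\hat r_a\Big|\mathcal G_c\Big|r\Big(\frac{g_0}3+\frac{g_2}{15}\Big)\hat r_k\Big\rangle .
$$

Further, $u_i=\epsilon_{abl}U_{ia,b}m_l$, where $U$ is defined like $W$ but with the radial factor $rg_2/5$. Both tensors are independent of $\mathbf m$ and invariant under the point group of the interface. They measure the spin-dependent $p$–$d$ and $p$–$s$ hybridization caused by the loss of inversion symmetry.

### B. Symmetry and Kerr rotation

We first show why microscopic input is needed. For $\gamma>0$, let $\mathbf m_\gamma$ be the unit vector along $(m_x,m_y,\gamma m_z)$. The map $\mathbf m\mapsto\mathbf m_\gamma$ commutes with every interface symmetry and with magnetization reversal. If $\chi(\mathbf m)$ obeys all symmetry constraints, so does $\chi(\mathbf m_\gamma)$. Varying $\gamma$ moves any intermediate canting angle through the whole interval $(0^\circ,90^\circ)$. Symmetry alone thus cannot extract this angle from data on the states $\pm\mathbf m$, to any order in $\mathbf m$.

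#### 1. Direction from the spectral moment

Write $\mathbf s=s_0(\mathbf r)\,\mathbf m+\delta\mathbf s$, where $s_0$ and $\Phi$ have the symmetry of the film. Equation (7) then gives $B=B^0+\delta B$, with

$$
B^0_{lk}=m_l\tau_k-m_pT_{plk},\qquad
T_{plk}=\frac\lambda{\mathcal A}\int s_0\,\Phi_{plk}\,d^3r,\qquad \tau_k=T_{ppk}, \tag{12}
$$

$$
\|\delta B\|\le\frac{c_0}{\mathcal A}\Big[|\lambda|\,\|\nabla^3\Phi\|_\infty\|\delta\mathbf s\|_1
+\big(\lambda^2\|\nabla\Phi\|_\infty\|\nabla\nabla\Phi\|_\infty+|\lambda|^3\|\nabla\Phi\|_\infty^3\big)\|\mathbf s\|_1\Big]. \tag{13}
$$

Here $c_0$ is a numerical constant.

Suppose that $\mathbf h=h_0(\mathbf r)\,\mathbf m$ and that $V$ and $h_0$ share the symmetry of the film. At $\lambda=0$ the Gibbs state is invariant under spin rotations about $\mathbf m$ and under the purely spatial symmetries, so $\delta\mathbf s=0$. Thermodynamic perturbation theory then gives $\delta\mathbf s=O(\lambda)$ and $\delta B=O(\lambda^2)$. We now keep only $B^0$, which is the order used in Ref. [3].

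The decisive property is that $T$ is a fully symmetric tensor, invariant under the point group. This leaves four cases.

*Threefold, fourfold, or sixfold axis.* Let $\alpha,\beta\in\{x,y\}$. Invariance gives $T_{z\alpha\beta}=T_\parallel\delta_{\alpha\beta}$, $T_{zz\alpha}=0$, and $\tau_\alpha=0$. Hence $B_{z\alpha}=-T_\parallel m_\alpha$ and $B_{zz}=2T_\parallel m_z$. From Eq. (6) and $B_{ll}=0$,

$$
S_{yxx}=-\frac\pi8B_{zx},\qquad S_{xyy}=\frac\pi8B_{zy},\qquad S_{xyz}-S_{yxz}=\frac{3\pi}{16}B_{zz}.
$$

Therefore

$$
\boxed{\Big(S_{yxx},\;-S_{xyy},\;\tfrac13(S_{xyz}-S_{yxz})\Big)=\frac\pi8\,T_\parallel\,\mathbf m .} \tag{14}
$$

All material dependence sits in one common factor, so the axis is determined whenever $T_\parallel\ne0$. For a (001) interface magnetized in the $xz$ plane, the angle $\vartheta$ from the normal obeys $\tan\vartheta=3S_{yxx}/2S_{xyz}$.

*Twofold axis.* Here $B_{\alpha\beta}=-m_zT_{z\alpha\beta}$ and $B_{z\beta}=-m_\alpha T_{z\alpha\beta}$, so

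$$
m_\alpha B_{\alpha\beta}=m_zB_{z\beta}. \tag{15}
$$

These two linear equations fix the axis whenever $m_z\det(T_{z\alpha\beta})\neq0$. This covers (110) interfaces.

*Mirror plane $y=0$.* Elements of $T$ with an odd number of indices $y$ vanish. Define

$$
\boldsymbol\eta=(T_{xyy},0,T_{zyy}),\qquad (\mathbf n_1)_q=\epsilon_{qlk}B_{lk},\qquad \mathbf n_2=(B_{xy},-B_{yy},B_{zy}).
$$

Equation (12) gives $\mathbf n_1=\mathbf m\times\boldsymbol\tau$ and $\mathbf n_2=\mathbf m\times(\hat{\mathbf y}\times\boldsymbol\eta)$. Since $\tau_y=0$,

$$
\mathbf n_1\times\mathbf n_2=m_y\,(\boldsymbol\tau\cdot\boldsymbol\eta)\,\mathbf m . \tag{16}
$$

A single mirror, as on a vicinal surface, thus suffices whenever $m_y\,\boldsymbol\tau\cdot\boldsymbol\eta\neq0$.

*No symmetry.* The condition $\mathbf m\cdot\mathbf n_1=0$ still holds, and it is the only one. To see this, take any traceless $B$ and any unit vector perpendicular to $\mathbf n_1$. Choose that vector as axis 3, so that $B_{12}=B_{21}$. Define a symmetric tensor by

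$$
T_{3ak}=-B_{ak}\quad(a=1,2),\qquad T_{111}=B_{31},\qquad T_{222}=B_{32},
$$

with the other independent elements zero. Equation (12) with $\mathbf m$ along axis 3 then reproduces $B$. A whole great circle of directions is therefore compatible with the moment.

Every nontrivial interface point group contains a rotation or a mirror. **The moment thus determines the axis, for generic $T$ and $\mathbf m$, if and only if the point group is nontrivial.** Under the stated nonvanishing conditions, Eq. (13) bounds the angular error by $O(\lambda)$.

The corresponding linear sum rule [17] does not have this property. It measures $\langle\mathbf b\rangle$, which for a uniaxial film is proportional at leading order to

$$
\big((d_\parallel+d_\perp)m_x,\;(d_\parallel+d_\perp)m_y,\;2d_\parallel m_z\big),
$$

with $d_\parallel=\int s_0\Phi_{xx}$ and $d_\perp=\int s_0\Phi_{zz}$. The unknown ratio $d_\perp/d_\parallel$ remains.

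#### 2. Direction from one photon energy

We now apply Eq. (11) to an interface of symmetry $C_{4v}$, $C_{6v}$, or $C_{\infty v}$. The independent elements of $W$ are $W_{xx,z}=W_{yy,z}=w$, $W_{xz,x}=W_{yz,y}=w'$, and $W_{zz,z}$. Also $\mathbf u=u_0\,\hat{\mathbf z}\times\mathbf m$. These forms hold for any orientation of the in-plane axes. In particular,

$$
P_y^-=u_0m_x(\mathbf E\cdot\mathbf E)+w(E_zm_x-E_xm_z)E_z+w'(E_xm_y-E_ym_x)E_y . \tag{17}
$$

Reading off the coefficients here and in $P_x^-$, we find at every frequency

$$
\boxed{\big(\chi^-_{yzz}-\chi^-_{yxx},\;\chi^-_{xyy}-\chi^-_{xzz},\;2\chi^-_{xyz}\big)=w(\omega)\,\mathbf m .} \tag{18}
$$

The elements $\chi_{yzz}$, $\chi_{yxx}$, and $\chi_{xyz}$ enter the longitudinal and polar Kerr rotations of Ref. [3] as independent quantities. At a core resonance they are tied together. For $\mathbf m$ in the $xz$ plane,

$$
\tan\vartheta=\frac{\chi^-_{yzz}-\chi^-_{yxx}}{2\chi^-_{xyz}} .
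$$

The same information is available at one oblique angle of incidence, so that all depth-dependent phases stay fixed. Let the plane of incidence have azimuth $\varphi$, and take $x$ in that plane. Inside the film, the beam direction and field are

$$
\hat{\mathbf k}=(\sin\theta,0,-\cos\theta),\qquad
\mathbf E=E_p(\cos\theta,0,\sin\theta)+E_s\hat{\mathbf y}.
$$

The odd part of the $s$-polarized second harmonic is a common Fresnel factor times

$$
P_y^-=K_{pp}E_p^2+K_{ss}E_s^2+K_{ps}E_pE_s .
$$

The amplitudes $K_{pp}$ and $K_{ss}$ are the magnetic numerators of the Kerr angles for $p$- and $s$-polarized input. Equation (17) gives

$$
K_{pp}=u_0m_x+w\sin\theta\;\hat{\mathbf k}\cdot\mathbf m,\qquad
K_{ss}=(u_0-w')m_x,\qquad
K_{ps}=w'm_y\cos\theta . \tag{19}
$$

Turning the plane of incidence by $90^\circ$ replaces $m_y$ by $-m_x$. Both $u_0$ and $w'$ therefore cancel in the combination

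$$
\boxed{X(\varphi)\equiv K_{pp}(\varphi)-K_{ss}(\varphi)+\frac{K_{ps}(\varphi+\pi/2)}{\cos\theta}
=\kappa\;\hat{\mathbf k}\cdot\mathbf m,} \tag{20}
$$

where $\kappa=w\sin\theta$ is independent of $\varphi$. In the axes belonging to $\varphi=0$,

$$
\Big(\frac{X(0)-X(\pi)}{\sin\theta},\;\frac{X(\pi/2)-X(3\pi/2)}{\sin\theta},\;-\frac{X(0)+X(\pi)}{\cos\theta}\Big)=2\kappa\,\mathbf m . \tag{21}
$$

This fixes the axis whenever $\kappa\ne0$. For $C_{3v}$, the additional parts of $U$ and $W$ carry angular momentum $\pm3$ about $z$. Combined with $\mathbf m$, they add only harmonics of order 2, 3, and 4 in $\varphi$. Equations (20) and (21) then hold for the harmonics of order 0 and 1.

Bulk multipole sources are a known concern in x-ray SHG [18]. Consider an isotropic centrosymmetric bulk, magnetized along the same $\mathbf m$ and driven by the incident plane wave, to first order in $\mathbf m$. Under rotations about $\hat{\mathbf k}$, the product $\mathbf{EE}$ carries angular momenta $0,\pm2$, and $\mathbf P$ carries $0,\pm1$. The component of $\mathbf m$ along $\hat{\mathbf k}$ could only produce $\hat{\mathbf k}(\mathbf E\cdot\mathbf E)(\hat{\mathbf k}\cdot\mathbf m)$, which mirror symmetry forbids. The transverse component couples to each of the two parts of $\mathbf{EE}$ in exactly one mirror-symmetric way. To all multipole orders, the source is therefore

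$$
\mathbf P^-_{\rm bulk}=\gamma_1(\mathbf E\cdot\mathbf E)\,\hat{\mathbf k}\times\mathbf m+\gamma_2\,\mathbf E\,\big[\mathbf m\cdot(\hat{\mathbf k}\times\mathbf E)\big]. \tag{22}
$$

We absorb the depth integral into $\gamma_1$ and $\gamma_2$. This source contributes $-\gamma_2(m_x\cos\theta+m_z\sin\theta)$ to $K_{pp}-K_{ss}$ and $-\gamma_2m_y$ to $K_{ps}$. Its contribution to $X$ is

$$
\gamma_2\Big(\frac{m_x}{\cos\theta}-m_x\cos\theta-m_z\sin\theta\Big)=\gamma_2\tan\theta\;\hat{\mathbf k}\cdot\mathbf m .
$$

**Such a background changes only $\kappa$ and leaves the inferred axis unchanged**, however strong it is.

Equation (11) also constrains an interface without symmetry. For a trial unit vector $\mathbf n$, the symmetry of $W$ in its first two indices gives

$$
Z(\mathbf n)\equiv(\delta_{ij}-n_in_j)\chi^-_{ijk}n_k
=\tfrac12(\mathbf n\times\mathbf m)_a(\delta_{ik}-2n_in_k)W_{ia,k}. \tag{23}
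$$

Thus $Z(\pm\mathbf m)=0$ at every frequency. For any other $\mathbf n$, $Z$ is a nonzero complex linear functional of $W$. Indeed, with $\mathbf q=\mathbf n\times\mathbf m$, the choice $W_{ia,k}=(n_iq_a+q_in_a)n_k$ gives $Z=-q^2/2$.

The tensors $(W_1,W_2)$ at two photon energies have 72 real parameters. The triples $(W_1,W_2,\mathbf n)$ with a common zero $\mathbf n\neq\pm\mathbf m$ form a manifold of dimension $72+2-4=70$. Its projection onto the tensors has measure zero. For almost all pairs of tensors, two photon energies therefore determine the axis with no symmetry at all.

In summary, the electronic theory supplies the link between the polar and longitudinal configurations that symmetry cannot provide. Equations (14) and (21) give the magnetization axis without a reference state of known orientation and without a calculated band structure. They do not distinguish $\mathbf m$ from $-\mathbf m$, and they require complex amplitudes.

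The two results have different ranges of use. The sum rule is exact for Eq. (1). For an all-electron potential, however, it includes frequencies beyond the deepest edges, where the dipole approximation is poor. For transition metals it is therefore mainly a constraint on calculations. The single-energy relation is the one suited to experiment. It is exact for the resonant term under (a)–(c), and it omits band spin-orbit coupling, $f$ admixture, core-valence multiplets, nonresonant terms, anisotropic bulk sources, and Faraday rotation of the outgoing beam.

We have not calculated the size of these corrections for a specific film, and this is a natural next step. The relation also offers an internal test: across the whole edge, the complex vector in Eq. (21) must remain a multiple of one real vector. Where this test is passed, Eq. (20) could be used with free-electron-laser pulses to follow spin reorientation at a buried interface, one element at a time.
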